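# The Effective Potential Determines the Effective Action of $(\lambda\Phi^4)_4$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the effective action of lattice $(\lambda\Phi^4)_4$ theory, on both sides of the critical point, when the bare coupling vanishes like $1/\ln({\rm cutoff})$. To leading order it is the canonical kinetic term plus the exact effective potential. Its interactions are therefore the same at zero and at nonzero momentum. In the presence of a source the propagator has a single mass, given by the curvature of the potential.

---

Consoli and Stevenson [1], answering Tarrach [2], defend a continuum limit in which the bare coupling falls like $1/\ln({\rm cutoff})$ and the zero mode has its own rescaling, $Z_\phi\sim\ln({\rm cutoff})$. The two sides disagree about the particle mass, but both arrive at an effective action whose interactions survive only at zero momentum. We show that **(1)** at any coupling, such a discontinuity requires an infinite correlation length. We then take the weak-coupling limit of [1] and show that **(2)** the random walks representing the field forget the distant source; **(3)** consequently $\langle\phi^2\rangle$ is a local function of $\langle\phi\rangle$; and **(4)** the effective action is local, with canonical kinetic term.

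The last conclusion is what renormalization-group-improved perturbation theory predicts [3]. That method is rejected in [1], and the numerical evidence has been disputed [4, 5]. Triviality [6] and the form of the weak-coupling propagator [8, 9] have been proved for zero source, in the symmetric phase or at the critical point. The transition is known to be continuous [7]. With a source, the closest result we know is that of Panis [10], who bounds the Ising propagator for $\beta\le\beta_c$, losing powers of logarithms in four dimensions. A logarithm is exactly what is in dispute here. We obtain asymptotic equalities, and we include the broken phase.

The action on $\mathbb Z^4$ is
$$\sum_x\Big[\tfrac12\phi_x(-\Delta\phi)_x+\tfrac12\nu\phi_x^2+\tfrac14\lambda\phi_x^4-J_x\phi_x\Big],$$
with critical point $\nu_c$. Expectations are limits over boxes with $\phi=0$ outside, and $M_J(x)=\langle\phi_x\rangle$. For periodic $J$, let $W(J)$ be the limit of $(\ln Z)/{\rm volume}$. The effective action is its Legendre transform.

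For a constant source $h$ we write $w(h)$, $M$, $G(x)=\langle\phi_0;\phi_x\rangle$ and $\chi=\sum_xG(x)$. The effective potential $V(\phi)=\sup_h[h\phi-w(h)]$ satisfies $V'(M)=h$ and $V''(M)=1/\chi$. With a bar for the spatial average, the local action with this potential generates
$$W_{\rm loc}(J)=\max_\psi\ \overline{J\psi-\tfrac12|\nabla\psi|^2-V(\psi)} .$$
The maximizer solves $-\Delta\psi+V'(\psi)=J$.

Let $m$ be the physical mass scale in lattice units. Put $A=m/\sqrt\lambda$, which is the size of the bare vacuum field in [1]. Fix any $K>1$ and let $\lambda\to0$ with
$$K^{-1}\le\lambda\ln(1/m)\le K,\qquad |\nu-\nu_c|\le Km^2. \tag{1}$$
Call a source *admissible* if $K^{-1}m^2A\le J\le Km^2A$ and $|\nabla J|\le Km^3A$. The natural size of $W(J)-W(0)$ is $m^2A^2$. Write $\hat p^2=\sum_i2(1-\cos p_i)$.

**Theorem.** *The following hold uniformly in $\nu$ and in the source.*

*(i) If $J$ is periodic, $0\le J\le Km^2A$ and $|\nabla J|\le Km^3A$, then*
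$$0\le W_{\rm loc}(J)-W(J)=o(m^2A^2). \tag{2}$$
*If $J$ is also admissible, then $\overline{(M_J-\psi)^2}=o(A^2)$.*

*(ii) For an admissible constant source, $1/\chi$ is of order $m^2$ and*
$$(\hat p^2+1/\chi)\,\hat G(p)\to1 \tag{3}$$
*uniformly for $p$ along a lattice axis, from $p=0$ to the cutoff.*

We freely use the Griffiths, GHS and Lebowitz inequalities and the Lee–Yang theorem [12, 13]. Constants $c,C$ depend only on $K$, and $C_R$ also depends on $R$.

**1.** Two inequalities hold for all $\lambda$ and $\nu$. For periodic $J\ge h>0$,
$$\overline{w(J)}-\tfrac12\kappa\,\overline{|\nabla J|^2}\ \le\ W(J)\ \le\ W_{\rm loc}(J),\qquad \kappa=\tfrac12\sum_yy_1^2\,G_h(y). \tag{4}$$

The upper bound holds for any periodic $J$. It comes from performing Gaussian domination and the chessboard estimate [11] simultaneously. On a torus $\Lambda$ of side $2^n$, let $Z(f,H)$ be the partition function with source $H$ and kinetic term $\frac12\sum_b(\nabla_b\phi-f_b)^2$. Reflection in a plane between sites gives
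$$Z(f,H)^2\le Z(f^+,H^+)\,Z(f^-,H^-).$$
Here $\pm$ denotes either half together with its mirror image, and $f^\pm=0$ on the bonds crossing the plane.

Consider the ratio $Z(f,H)/\prod_xZ(0,H_x)^{1/|\Lambda|}$, in which each factor below has a constant source. Maximize it over the finitely many configurations built from the values $0$, $\pm f_b$ and $H_x$. Reflections of a maximizer are maximizers, and repeated reflections lead to $f=0$ with $H$ constant. So the ratio is at most 1.

Now take $f=\nabla\psi$ and $H=V'(\psi)$. Up to a boundary term, $Z(f,H)$ is $e^{-\frac12\sum f_b^2}$ times the partition function with source $J$. Thus
$$W(J)\le\overline{\tfrac12|\nabla\psi|^2+w(V'(\psi))}=W_{\rm loc}(J).$$
Expanding to second order about a constant source gives
$$\hat G(p)\le(\hat p^2+1/\chi)^{-1}. \tag{5}$$

For the lower bound, raise the source through the functions $\min(J,s)$:
$$W(J)-w(h)=\int_h^\infty ds\ \overline{1_{J_x>s}\,M_{\min(J,s)}(x)} .$$
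The same integral with $M(s)$ in place of $M_{\min(J,s)}$ equals $\overline{w(J)}-w(h)$. By GHS,
$$M(s)-M_{\min(J,s)}(x)\le\sum_yG_h(x-y)(s-J_y)_+ .$$
Integrating and symmetrizing,
$$\overline{w(J)}-W(J)\le\tfrac14\sum_yG_h(y)\,\overline{(J_x-J_{x+y})^2}.$$
This gives (4), because $G$ is even in each coordinate and
$$\chi-\hat G(p)\le\sum_{i,y}G(y)(1-\cos p_iy_i)\le\kappa\hat p^2 .$$

Note that $W_{\rm loc}(J)\le\overline{w(J)}$, and that $\kappa=\chi\xi^2$ with $\xi$ the second-moment correlation length. The bounds survive $h\downarrow0$ and any change of units. Hence, in a continuum limit with finite $\xi$, slowly varying sources see the full effective potential, including its nonlinear terms. The discontinuity of [1] cannot accompany a finite mass gap. Tarrach's limit is massless, so it is not excluded.

**2.** We now assume (1). We first collect some bounds and then prove the loss of memory.

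*The symmetric phase.* A subscript $t$ denotes zero source and $\nu=\nu_c+t$. By [9, Section 2 and Proposition 2.1], which builds on [8], for small $\lambda$ and $t$ there is a mass $\mu$ such that, for $x\ne0$,
$$G_t(x)=(1+O(\lambda))(-\Delta+\mu^2)^{-1}_{0x}+\frac{O(\lambda)}{|x|^2(1+\mu|x|)^6},\qquad \chi_t=\frac{1+O(\lambda)}{\mu^2}. \tag{6}$$
The constants are independent of $\lambda$ and $t$. In particular $B=\sum_xG_t(x)^2\le C\ln\chi_t$.

We also use two inequalities for finite Ising ferromagnets with couplings $\beta_{ij}$. At zero field, Aizenman and Graham [14] bound the connected four-point function by
$$|u_4(a,b,c,d)|\le\sum_{i,j}\beta_{ij}\langle s_as_b;s_is_j\rangle\langle s_cs_j\rangle\langle s_ds_j\rangle+\langle s_as_b\rangle\big(\langle s_as_c\rangle\langle s_as_d\rangle+\langle s_bs_c\rangle\langle s_bs_d\rangle\big).$$
For translation-invariant couplings on a torus, Aizenman and Fernández [15] prove
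$$-\partial_h\chi\ge\frac{[1-B_0\tanh h/M]_+^2}{96B_0(1+2|\beta|B_0)^2}\,\chi^4\tanh h ,$$
where $|\beta|=\sum_j\beta_{ij}$ and $B_0=\sum_j\langle s_is_j\rangle^2_{h=0}$.

Apply these to the Simon–Griffiths approximation [13] on $({\rm torus})\times\mathbb Z_n$. There $\phi_x=(3\lambda)^{-1/4}n^{-3/4}\sum_{i\in x}s_i$, and the couplings are $(1+o(1))/n$ within a block and $O(n^{-3/2})$ between neighboring blocks. As $n\to\infty$ we have $|\beta|\to1$ and $B_0\to1+3\lambda B$, and the square bracket tends to 1. Only the couplings within blocks survive in the first inequality. The results are
$$|u_4(x,y,v,v)|\le3\lambda\sum_{v'}\langle\phi_x\phi_y;\phi_{v'}^2\rangle\,G(v-v')^2,\qquad -\partial_h\chi\ge\frac{c\lambda h\chi^4}{(1+3\lambda B)^3}.$$

Since $-2\partial_\nu\chi=2\chi^2+\sum_{y,v}u_4(0,y,v,v)$, the first of these and the Lebowitz inequality give $(1+3\lambda B)^{-1}\le\partial_\nu\chi^{-1}\le1$. Define
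$$g_t(x)=(1+|x|^2)^{-1}(1+\sqrt t\,|x|)^{-6}.$$
Integrating from $\nu_c$ and using (6), we obtain for $m^2\le t\ll1$
$$1/t\le\chi_t\le C/t,\qquad \kappa_t=(1+O(\lambda))\chi_t^2,\qquad G_t\le Cg_t . \tag{7}$$
In this range $\sum g_t\le C/t$, $\sum|x|g_t\le Ct^{-3/2}$ and $g_t*g_0\le C/\lambda$.

The second result integrates to $h\ge c\lambda M^3$ at $\nu=\nu_c+m^2$. By Griffiths and GHS, $0\le\partial_\nu V'(\phi)\le\phi$ for $\phi\ge0$. So throughout (1),
$$V'(\phi)\ge c\lambda\phi^3-Cm^2\phi . \tag{8}$$

*Random walks.* We use the representation of Symanzik and of Brydges, Fröhlich and Spencer [16]. Let $\int_x$ integrate over the duration $T$, and over the continuous-time walk $\omega$ from $x$ with generator $\Delta$. Let $\tau_y$ be the time it spends at $y$. A subscript $\sigma\ge0$ means that $\nu$ is replaced by $\nu+2\lambda\sigma_x$. Put
$$z_\sigma(\omega)=e^{-\nu T-\lambda(\tau+2\sigma,\tau)}\big\langle e^{-\lambda(\tau,\phi^2)}\big\rangle_\sigma,\qquad Q_\sigma(x,y)=\int_xz_\sigma(\omega)1_{\omega_T=y}.$$
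Then $z_\sigma(\omega\circ\omega')=z_\sigma(\omega)z_{\sigma+\tau}(\omega')$, and
$$M_\sigma(x)=\int_xz_\sigma(\omega)J(\omega_T),\qquad \langle\phi_x\phi_y\rangle_\sigma=Q_\sigma(x,y)+\int_xz_\sigma(\omega)J(\omega_T)M_{\sigma+\tau}(y).$$

The logarithm of the expectation in $z_\sigma$ is $-\lambda\int_0^1ds\sum_x\tau_x\langle\phi_x^2\rangle_{\sigma+s\tau}$. Now $\langle\phi^2\rangle$ decreases with the mass. It increases with $J$, but by GHS no faster than $M^2$ does. This gives (a)–(c) below, while (d) is GHS concavity.

- (a) $z_{\sigma+\sigma'}\ge e^{-2\lambda(\sigma',\tau)}z_\sigma$, whereas $M_{\sigma+\sigma'}\le M_\sigma$.
- (b) If $J\ge J'\ge0$, then $e^{-\lambda T\sup M_J^2}\le z^J_\sigma/z^{J'}_\sigma\le1$.
- (c) If $\nu'\ge\nu$, possibly site-dependent, then $z_\sigma\le e^{(\nu'-\nu,\tau)}z_\sigma^{\nu',J=0}$.
- (d) $M_{aJ,\sigma}\le aM_{J,\sigma}$ for $a\ge1$. So translating an admissible $J$ by $y$ changes $\ln M_{J,\sigma}$ by $O(m|y|)$.

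At $\nu_c+t$ and zero source, $\int z=\chi_t$ and $\int zT\le\chi_t^2$. By (b) and Jensen's inequality, $M/h\ge\chi_te^{-\lambda M^2\chi_t}$. Hence
$$V'(\phi)\le\phi\,\chi_t^{-1}e^{\lambda\phi^2\chi_t}\qquad(\nu\le\nu_c+t,\ \phi\ge0). \tag{9}$$
By (8) and (9), admissible sources have $cA\le M_J\le CA$.

Let $Q^{s}_\sigma$ be the part of $Q_\sigma$ with $T\le s$. For admissible $J$, any $\sigma$, and $1\ll s\le m^{-2}$,
$$Q^s_\sigma\le Cg_{1/s},\qquad Q^{R/m^2}_\sigma\le C_Rg_{m^2},\qquad Q_\sigma\le C(A^2+g_0),\qquad \sum_yQ_\sigma(x,y)\le C/m^2. \tag{10}$$
The first two follow from (c) and (7). The third follows from $Q_\sigma\le\langle\phi_x\phi_y\rangle_{h=\max J}$ and the pointwise infrared bound $G_h\le Cg_0$ [11, 12]. The last follows from $\sum_yQ_\sigma J_y=M_\sigma$.

For walks from a site $v$, define a measure of mass at most 1:
$$P_\sigma(d\omega)=z_\sigma(\omega)J(\omega_T)\,d\omega/M_J(v).$$
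An initial piece $a$ of duration $s$ has density
$$p_\sigma(a)=z_\sigma(a)M_{\sigma+\tau_a}(a_s)/M_J(v)\le Cz_\sigma(a).$$
By (10), $P_\sigma(T\le s)\le Cm^2s$. Also $\int T\,dP_\sigma\le C/m^2$, so $P_\sigma(T>R/m^2)\le C/R$. The corresponding unnormalized tail bound is uniform in the box. Together with $z\le e^{|\nu|T}$, it justifies the walk formulas in infinite volume.

Finally, cut the walk at a time averaged over $[s/2,s]$ and apply (10) to both parts. This shows that
$$\text{the $P_\sigma$-mean time spent at any given site after time $s$ is at most } C\big(A^2+1/(\lambda s)\big). \tag{11}$$

*Loss of memory.* Set
$$\eta=e^{-\lambda^{-2/3}},\qquad S=\eta^4/m^2,\qquad r=\eta^3/m .$$
Then $\eta$ is smaller than any power of $\lambda$, but $\lambda\ln(1/\eta)\to0$. The next lemma plays the role that mixing of random currents plays in [6].

**Lemma 1.** *If $J,J'$ are admissible and $\sum_x\sigma_x\le S$, then $\int|p^J_\sigma-p^{J'}_\sigma|\to0$ uniformly, where the integral is over paths of duration $S$ from $v$.*

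*Proof.* Write $P^+=P^J+P^{J'}$ and $p^+=p^J+p^{J'}$. Let $N=\lfloor\lambda^{-1/2}\rfloor$ and $S_j=S\lambda^{-j}$ for $1\le j\le N$, so that $m^2S_N\le\eta^3$. There are times $s_j\in[S_j,2S_j]$ for which
$$\int p^+_\sigma(a)\Big[\lambda\,\big(g_0*(\sigma+\tau_a)\big)(y)+\frac{|y-v|}{\sqrt{S_j}}\Big]\le C,\qquad y=a_{s_j}. \tag{12}$$
Indeed, (10) gives this bound on average over the interval. For example, with $g=g_{1/S_j}$, the $\tau_a$ term averages to at most $C\lambda S_j^{-1}(\sum g)(\sum gg_0)\le C$.

Let $L_j\in[0,1]$ be the density $dP^J_\sigma/dP^+_\sigma$ for the path observed up to time $s_j$. It is a martingale, so for some $j\ge2$
$$\int(L_j-L_{j-1})^2\,dP^+_\sigma\le2/(N-1). \tag{13}$$

Let $a$ have duration $s_{j-1}$ and endpoint $y$. Let $b$ start at $v$ and have duration $s_j-s_{j-1}$. Write $b^y$ for its translate starting at $y$, and $ab=a\circ b^y$. We compare $p^+_\sigma(ab)$ with the product measure $\Pi=p^+_\sigma(a)p^+_0(b)$.

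With $h=K^{-1}m^2A$, (b) and (d) give
$$p^J_\sigma(ab)=u\,p^J_0(b)\,f_J\,e^{\epsilon_J},\qquad u=\frac{z^h_\sigma(ab)}{z^h_0(b)},\qquad f_J=\frac{M_{J,\sigma+\tau_a+\tau_{b^y}}}{M_{J,\tau_{b^y}}}\le1 .$$
Here $f_J$ is evaluated at the end of $b^y$, and $|\epsilon_J|\le C(m^2S_j+m|y-v|)$. The same formula holds for $J'$ with the same $u$. We need three estimates.

First, $\epsilon_J\to0$ in $\Pi$-measure, by (12).

Second, (a) and (b) give $u\ge c\,p^+_\sigma(a)e^{-I}$ with $I=2\lambda(\sigma+\tau_a,\tau_{b^y})$. The mean of $\tau_{b^y}(x)$ is at most $Cg_0(x-y)$. So $\int I\,d\Pi\le C$, by (12).

Third, by (a), the drop in $M$ caused by $\sigma+\tau_a$ is at most $2\lambda(\sigma+\tau_a,\tau)$ integrated over the continuation of the walk beyond $b^y$. For $|y-v|\le1/m$, (b) and (d) let us start the walk at $y$. Then (11) gives
$$\int p^J_0(b)(1-f_J)\le C\lambda S_{j-1}\Big(A^2+\frac1{\lambda S_j}\Big)=C(m^2S_{j-1}+\lambda)\to0,$$
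and likewise for $J'$.

Put $\ell(b)=p^J_0(b)/p^+_0(b)$ and fix a large $I_0$. Outside a set of $\Pi$-measure $C/I_0+o(1)$, these estimates imply
$$L_j(ab)=\ell(b)+o(1),\qquad p^+_\sigma(ab)\ge ce^{-I_0}p^+_\sigma(a)p^+_0(b).$$
Together with (13), this gives
$$\int|L_{j-1}(a)-\ell(b)|\,d\Pi\le C/I_0+Ce^{I_0/2}N^{-1/2}+o(1).$$
So the left side tends to zero.

Now integrate over $b$, using $\int p^J_0=1-o(1)$ and $\int p_0^{J'}=1-o(1)$. We get $\int p^+_\sigma|2L_{j-1}-1|\to0$, which is the assertion at time $s_{j-1}$. Paths ending before that time have weight $o(1)$, so the assertion holds at time $S$. ∎

**3.** The composite field $\phi^2$ is determined by the local value of $\langle\phi\rangle$.

**Lemma 2.** *There are numbers $\alpha(\nu)$ and $\zeta(\nu)\in[0,1]$ such that, uniformly in $\nu$, $x$ and admissible $J$,*
$$\langle\phi_x^2\rangle=\alpha+\zeta M_J(x)^2+o(A^2). \tag{14}$$

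*Proof.* We may take $x=0$.

*A reference theory.* Let $\nu_*=\nu_c+(K+1)m^2$. Put $\theta_x=0$ for $|x|\le2r$ and $\theta_x=\nu_*-\nu$ otherwise. Let $G^{\rm ref}_\tau$ be the two-point function with zero source and mass parameter $\nu+\theta+2\lambda\tau$.

Apply (c) with $\nu'=\nu_*$ and expand the exponential. This bounds $G^{\rm ref}_0$ by chains of $\nu_*$-propagators, joined in the ball with weight $\nu_*-\nu\le Cm^2$. Since
$$\sum_{|y|\le2r}g_{m^2}(y)g_{m^2}(x-y)\le Cr^2g_{m^2}(x)$$
and $mr\to0$, we get $G^{\rm ref}_\tau(0,x)\le G^{\rm ref}_0(0,x)\le Cg_{m^2}(x)$.

Define
$$\Psi(\tau)=2\tau_0+G_\tau^{\rm ref}(0,0)-G_0^{\rm ref}(0,0).$$
The Lebowitz inequality gives
$$|\Psi(\tau+\tau')-\Psi(\tau)|\le Y(\tau'):=(k,\tau'),\qquad k_x=2\delta_{x0}+C\lambda g_{m^2}(x)^2. \tag{15}$$
Here $\sum_xk_x\le C$ and $\sum_{|x|>r/2}k_x\le C\lambda\ln(1/\eta)\to0$.

*A gas of paths.* Work in a finite box. Let $\Theta$ be the walk measure, summed over starting points, with weight $\frac12J(\omega_0)J(\omega_T)$ for open paths and $(1-e^{-(\theta,\tau)})/2T$ for closed ones. Let $U(s)=\frac12\nu s+\frac14\lambda s^2$. Then
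$$Z\langle F(\phi^2)\rangle=\sum_n\frac1{n!}\int\Theta^{\otimes n}\int d\phi\ F(\phi^2+2\tau)\,e^{-\frac12(\phi,(-\Delta+\theta)\phi)-\sum_xU(\phi_x^2+2\tau_x)},$$
where $\tau$ is the total occupation time of the $n$ paths.

This is a form of the loop-gas representation [16, 17]. To check it, replace $Fe^{-\sum U}$ by $e^{-(f,\phi^2)/2}$ with $f\ge0$. The open paths exponentiate to $e^{\frac12(J,(-\Delta+f)^{-1}J)}$. The closed ones give $[\det(-\Delta+\theta+f)/\det(-\Delta+f)]^{1/2}$. Uniqueness of Laplace transforms then gives the general case.

Normalizing defines a random gas of paths, and
$$\langle\phi_0^2\rangle=G^{\rm ref}_0(0,0)+\mathbb E\,\Psi(\tau).$$
A path $\omega$ occurs in the gas with intensity $z_0(\omega)\Theta(d\omega)$. Given $\omega$, the other paths form the gas of the theory with $\sigma=\tau_\omega$. Cutting an open path at a site gives two walks from that site. So, for any $\sigma$, the open paths spend mean time at most $\frac12\sup M_J^2\le CA^2$ at each site.

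*Closed paths are negligible.* Their mean time at $x$ is $\frac12\int_{x\to x}z_0(1-e^{-(\theta,\tau)})$. For $T>R/m^2$, cut at a time averaged over $[R/2m^2,R/m^2]$. By (10) the contribution is at most
$$\frac{Cm^2}{R}\sum_yQ_0(x,y)\big(A^2+g_0(x-y)\big)\le\frac{CA^2}{R},$$
where we split the sum at $|x-y|=1/m$.

For $T\le R/m^2$ the contribution is at most $C_Rm^2\sum_{|y|>2r}g_{m^2}(x-y)^2$. This is at most $C_RA^2$ for every $x$, and it is $o(A^2)$ for $|x|\le r$. Letting $\lambda\to0$ and then $R\to\infty$, the closed paths contribute $o(A^2)$ to $\mathbb E\,Y$. By (15) we may drop them.

*Open paths contribute one at a time.* Write $Y_i=Y(\tau_i)$. Singling out the path with the largest $Y_i$, (15) gives
$$\Big|\Psi\Big(\sum_i\tau_i\Big)-\sum_i\Psi(\tau_i)\Big|\le2\sum_i\min\Big(Y_i,\sum_{j\ne i}Y_j\Big).$$
The mean of the right side is at most $2\int\Theta\,z_0\min(Y,CA^2)$, integrated over open paths.

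Insert $1=\sum_vk_v\tau_v/Y$ and cut the path at $v$. Passing to infinite volume, we obtain
$$\langle\phi_0^2\rangle=G_0^{\rm ref}(0,0)+\tfrac12\sum_{|v|\le r/2}k_vM_J(v)^2\int P_0(d\omega)P_{\tau_\omega}(d\omega')\Big[\frac\Psi Y+O\Big(\min\Big(1,\frac{A^2}Y\Big)\Big)\Big]+o(A^2). \tag{16}$$
Both walks start at $v$, and $\Psi$ and $Y$ are evaluated at $\tau_\omega+\tau_{\omega'}$. The sites $|v|>r/2$ have been discarded using $|\Psi/Y|\le1$.

*Only the initial pieces matter.* Let $a,a'$ be the pieces of $\omega,\omega'$ of duration $S$. Let $\tau_>,\tau'_>$ be the occupation times of the remainders. Shorter walks have weight $o(1)$.

Put $s=(\lambda r)^2$. By (10), the mean time that $a$ spends farther than $r/2$ from $v$ during $[0,s]$ is at most $Cs^{3/2}/r=C\lambda s$. So, outside a set of measure $o(1)$, $a$ spends time at least $s/2$ in $|x|\le r$. There $k\ge c\lambda/r^4$, and therefore
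$$Y(\tau_a)\ge c\lambda^3/r^2\gg A^2+1/(\lambda S).$$
This disposes of the $O$-term in (16).

By (11), the mean of $Y(\tau_>+\tau_>')$ is at most $C(A^2+1/(\lambda S))$. By (15), removing the remainders changes $\Psi/Y$ by at most $2Y(\tau_>+\tau'_>)/Y(\tau_a)$. We may therefore replace $\Psi/Y$ by its value $H(a,a')\in[-1,1]$ at $\tau_a+\tau_{a'}$. This function does not depend on $J$.

Next replace $P_{\tau_\omega}$ by $P_{\tau_a}$. By (a), the first measure has the smaller mass and dominates $e^{-2\lambda(\tau_>,\tau_{\omega'})}$ times the second. So the norm of their difference is at most
$$2\int\min\big(1,2\lambda(\tau_>,\tau_{\omega'})\big)\,P_{\tau_a}(d\omega').$$
Discard walks longer than $R/m^2$, at a cost $C/R$. The mean of $\tau_{\omega'}(x)$ is then at most $C_Rg_{m^2}(x-v)$. Cutting as for (11), the mean of $\tau_>(x)$ is at most $C_RS^{-1}(g_{1/S}*g_{m^2})(x-v)$. The remaining error is at most
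$$C_R\frac\lambda S\sum_xg_{1/S}(x)\,(g_{m^2}*g_{m^2})(x)\le C_R\,\lambda\ln\frac1{m^2S}\to0 .$$

The integral in (16) is thus
$$\iint p^J_0(a)\,p^J_{\tau_a}(a')\,H(a,a')+o(1).$$
Two applications of Lemma 1 replace $J$ by the constant $K^{-1}m^2A$. Also $M_J(v)=(1+o(1))M_J(0)$, by (d). This proves (14) with some bounded $\zeta$.

Finally, both $\langle\phi^2\rangle$ and $M^2-\langle\phi^2\rangle$ increase with a constant source. If $\zeta<0$, then $\zeta M^2$ must be constant up to $o(A^2)$ over the admissible range. If $\zeta>1$, the same is true of $(\zeta-1)M^2$. Absorbing this constant in $\alpha$ puts $\zeta$ in $[0,1]$. ∎

**4.** We now prove the Theorem. Lemma 2 says that changing $\nu$ only adds a local mass term to the effective action. We use this to move to a large mass, where the lower bound in (4) becomes sharp. Exchanging temperature for field along characteristics is the idea behind the extrapolation principles of [15].

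Let $J$ be admissible and periodic, and let $\psi$ solve $-\Delta\psi+V'(\psi)=J$. The maximum principle gives $M(\min J)\le\psi\le M(\max J)$. By GHS, $V'(a\psi)\ge aV'(\psi)$ for $a\ge1$. Comparing $a\psi$ with a translate of $\psi$ therefore gives $|\nabla\psi|\le CmA$.

Fix $D>K$ and set $\nu_0=\nu_c+Dm^2$. Let $\chi_0$ and $\kappa_0$ now denote the zero-source values at $\nu_0$, so that $\chi_0\le C/(Dm^2)$. We apply Lemma 2 with a larger $K$, depending on $D$. This affects only the $o$-terms below.

For $\nu\le\nu'\le\nu_0$ put $J(\nu')=J+\psi\int_\nu^{\nu'}\zeta$. These sources are admissible. By (14),
$$\frac{d}{d\nu'}W(\nu',J(\nu'))=-\frac\alpha2+\zeta\,\overline{\psi M-\tfrac12M^2}+o(A^2)\le-\frac\alpha2+\frac\zeta2\,\overline{\psi^2}+o(A^2).$$
With $\alpha_0=\int_\nu^{\nu_0}\alpha$ and $\zeta_0=\int_\nu^{\nu_0}\zeta$, this integrates to
$$W(\nu,J)\ge W(\nu_0,J+\zeta_0\psi)+\tfrac12\alpha_0-\tfrac12\zeta_0\,\overline{\psi^2}-o(m^2A^2). \tag{17}$$

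Next fix $\phi$ between $M(\min J)$ and $2M(\max J)$. The constant source $V'(\nu',\phi)$ increases with $\nu'$, and it stays admissible by (9). Since $\partial_\nu V=\frac12\langle\phi_0^2\rangle$, (14) gives
$$V(\nu_0,\phi)=V(\nu,\phi)+\tfrac12\alpha_0+\tfrac12\zeta_0\phi^2+o(m^2A^2). \tag{18}$$

Apply the lower bound of (4) at $\nu_0$, where $\kappa\le\kappa_0$ by GHS. Use $w(\nu_0,h)\ge h\psi-V(\nu_0,\psi)$ at each site, and insert (18). The terms in $\alpha_0$ and $\zeta_0\psi^2$ cancel in (17), leaving
$$W(\nu,J)\ge\overline{J\psi-V(\nu,\psi)-\tfrac12\kappa_0|\nabla J+\zeta_0\nabla\psi|^2}-o(m^2A^2). \tag{19}$$

To bound $\zeta_0$, take the difference of (18) at $\phi=2M(\min J)$ and at $\phi=M(\min J)$. Since $V(\nu,\cdot)$ is increasing, (9) gives
$$\zeta_0\chi_0\le e^{C/D}+o(1).$$
Moreover $\kappa_0=(1+O(\lambda))\chi_0^2$ and $\chi_0|\nabla J|\le CmA/D$. So (19) implies
$$W(J)\ge W_{\rm loc}(J)-\big(C/D+o(1)\big)m^2A^2 .$$
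As $D$ is arbitrary, this and the upper bound in (4) prove (2) for admissible $J$. Adding $\delta m^2A$ to a nonnegative $J$ changes $W$ and $W_{\rm loc}$ by $O(\delta m^2A^2)$. Hence (2) holds as stated.

For the field itself, perturb the source by $\delta J=\epsilon m^2(M_J-\psi)$. For small fixed $\epsilon$ the new source is admissible, with a larger $K$. Convexity gives
$$W(J+\delta J)\ge W(J)+\overline{M_J\,\delta J}.$$
On the relevant range $V''(\phi)\ge V'(\phi)/\phi\ge cm^2$, so
$$W_{\rm loc}(J+\delta J)\le W_{\rm loc}(J)+\overline{\psi\,\delta J}+Cm^{-2}\,\overline{\delta J^2}.$$
By (2), $(\epsilon-C\epsilon^2)\,\overline{(M_J-\psi)^2}=o(A^2)$. This completes (i).

For (ii), convexity of $V'$ gives $h/M\le1/\chi\le V'(2M)/M$, so $1/\chi$ is of order $m^2$. By the Lee–Yang theorem, $M(h)$ is analytic with positive real part for ${\rm Re}\,h>0$. Therefore $|\partial_h\chi|\le4M/h^2$, and changing $h$ by a fraction $O(\epsilon)$ changes $\chi$ by a fraction $O(\epsilon)$.

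Take $J=h(1+\epsilon\cos p_0x_1)$ with $p_0=2\pi/\lfloor1/m\rfloor$, and put $q_0=\hat p_0^2$. By GHS, the covariance for any source between $h(1-\epsilon)$ and $h(1+\epsilon)$ lies pointwise between the covariances for these two constants. Hence
$$W(J)-w(h)=\tfrac14\epsilon^2h^2\big[\hat G(p_0)+O(\epsilon\chi)\big].$$
The trial function $\psi=M+\epsilon h(q_0+1/\chi)^{-1}\cos p_0x_1$ gives
$$W_{\rm loc}(J)-w(h)\ge\tfrac14\epsilon^2h^2\big[(q_0+1/\chi)^{-1}-O(\epsilon\chi)\big].$$
Use (2) and (5), and let $\lambda\to0$ and then $\epsilon\to0$. This proves (3) at $p_0$.

Along an axis, $\hat G$ is a Stieltjes function of $q=\hat p^2$, by the Källén–Lehmann representation [12]. Its reciprocal is therefore concave. So
$$e(q)=1/\hat G-1/\chi-q$$
is concave and vanishes at $q=0$, and it is nonnegative by (5). It follows that $e(q)\le qe(q_0)/q_0$ for $q\ge q_0$, and that $e(q)\le2e(q_0)$ for $q\le q_0$. Since $e(q_0)=o(m^2)$, this proves (3) uniformly. ∎

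By (8), $V$ is not quadratic on the scale $A$. The limiting effective action thus has nonvanishing vertices, and they do not depend on momentum. Its size is $1/\lambda$ per physical volume, so these vertices are compatible with Gaussian fluctuations. By (3), the spectral measure concentrates with unit weight at the squared mass $V''(M)$. The ratio of the squared propagator mass to the curvature of the potential, which is $Z_\phi$ in [1] and is claimed there to diverge, tends to 1.

The result has limits. Equation (2) holds down to $J=0$, but (3) requires $h\ge K^{-1}m^2A$, with $K$ arbitrarily large but fixed. The broken vacuum is thus reached by removing the source after the cutoff. We have not proved (3) in the opposite order, nor excluded a vanishing spectral weight below $V''(M)$. Section 1 has neither restriction on the source nor on the coupling, but the Theorem uses (1) and does not cover fixed $\lambda$.
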